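# Particle methods with density-dependent diffusion: the optimal rate for parabolic systems and the full moderate regime for porous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weighted particle algorithm of Le Cavil, Oudjane and Russo, in which diffusion, drift and weights depend on a kernel estimate of the solution. We prove convergence to the unregularized PDE, with constants independent of the particle number $N$, the bandwidth $\varepsilon$ and the time step $\delta$. For smooth solutions of parabolic equations and cross-diffusion systems, the mean integrated squared error is $O(\varepsilon^4+(N\varepsilon^d)^{-1}+\delta^2)$, provided $N\varepsilon^d\ge C\log^3N$ and the time step is stable. For energy solutions of degenerate porous medium equations, we obtain an algebraic rate in the whole regime $N\varepsilon^d\to\infty$. This covers every exponent $m>1$, proliferation terms and, in the conservative case, discontinuous diffusivities.

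## 1. Introduction

Le Cavil, Oudjane and Russo [LOR] proposed a particle method for

$$\partial_tv=\sum_{i,j}\partial_{ij}\big(A_{ij}(t,x,v)v\big)-\operatorname{div}\big(g(t,x,v)v\big)+\Lambda(t,x,v)v,\qquad A=\tfrac12\Phi\Phi^{T},\tag{1}$$

on $[0,T]\times\mathbb R^d$. Let $K$ be an even real Schwartz function of integral 1. Put $K_\varepsilon=\varepsilon^{-d}K(\cdot/\varepsilon)$ and $t_n=n\delta\le T$, with $T/\delta\in\mathbb N$. Start from i.i.d. points $X_0^i$ with density $v_0$ and weights $G_0^i=1$, and set

$$\begin{gathered}\mu_n=\frac1N\sum_{i=1}^NG_n^i\,\boldsymbol\delta_{X_n^i},\qquad u_n=K_\varepsilon*\mu_n,\\ X^i_{n+1}=X^i_n+\delta g+\Phi\,(W^i_{t_{n+1}}-W^i_{t_n}),\qquad G^i_{n+1}=e^{\delta\Lambda}G^i_n.\end{gathered}\tag{2}$$

The coefficients are evaluated at $(t_n,X_n^i,u_n(X_n^i))$, and the $W^i$ are independent Brownian motions. (At $n=0$, [LOR] use $K_\varepsilon*v_0$. We use the empirical estimate at every step.) Throughout,

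$$\nu=\frac1{N\varepsilon^d}.$$

For fixed $\varepsilon$, [LOR] prove convergence to a regularized equation. Their stated goal is the limit $\varepsilon\to0$, which they study only numerically. They observe a variance of order $\nu$, a squared bias of order $\varepsilon^4$ and a squared time error of order $\delta^2$. Their motivating examples are porous medium equations with proliferation.

### 1.1 Previous results

*Interaction through the diffusion coefficient.* Jourdain and Méléard [JM] proved convergence for $\Lambda=0$ and smooth nondegenerate data, with $\varepsilon$ decaying only logarithmically in $N$. Chen, Daus, Holzinger and Jüngel [CDHJ] treated Shigesada–Kawasaki–Teramoto (SKT) systems with a small nonlinearity at the logarithmic scale. This is also the scale of Huber's recent fluctuation theorem [H]. Li, Chen and Zhang [LCZ] give convergence in probability for this model under an algebraic scaling, using a stopped coupling.

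For the porous medium equation, Wodnicki [W] uses a doubly mollified coefficient and takes three successive limits, without a rate. The algorithm for discontinuous diffusivities was studied numerically in [BCR]. For $\Lambda\ne0$, the joint limit was treated in [LOR2] when $\Phi$ and $g$ do not depend on $v$.

*Interaction through the drift.* This theory goes back to Oelschläger [O]. See [CRT] for nearly optimal rates with singular kernels. Kim and Park [KP] recently reached the regime $N\varepsilon^d\to\infty$ for a gradient-flow approximation of the porous medium equation with $m\ge2$ and no source term. Their rate is for positive viscosity and positive regular data. They reach the degenerate equation along suitably chosen sequences of viscosities and initial data.

To our knowledge, neither the rate observed in [LOR] nor the convergence of (2) to a degenerate equation has been proved. We prove both.

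### 1.2 The optimal rate

We allow $S\ge1$ species. Thus $v=(v^\alpha)_{\alpha\le S}$, and each $v^\alpha$ solves (1) with coefficients $(A^\alpha,g^\alpha,\Lambda^\alpha)(t,x,v)$ depending on the whole vector $v$. Each species has $N$ particles, so $\mu_n$ and $u_n$ are $\mathbb R^S$-valued. Define the $S\times S$ matrices

$$\mathsf a(\xi)=\operatorname{diag}(\xi\cdot A^\alpha\xi),\qquad \mathsf b(\xi)=(\xi\cdot B^{\alpha\beta}\xi)_{\alpha,\beta},\qquad B^{\alpha\beta}=v^\alpha\,\partial_{z_\beta}A^\alpha,$$

evaluated at $(t,x,z)=(t,x,v(t,x))$. Assume the following.

- **(A1)** $\Phi^\alpha,g^\alpha,\Lambda^\alpha$ are smooth and bounded with all their derivatives, and $A^\alpha\ge c\,\mathrm{Id}$.
- **(A2)** The solution $v$ lies in $C^2([0,T];H^j)$ for every $j$, and each $v_0^\alpha$ is a probability density.
- **(A3)** $\hat K(\xi):=\int e^{-ix\cdot\xi}K\,dx=1+O(|\xi|^r)$, where $r\ge2$.
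- **(A4)** For $\theta$ in the range of $\hat K$, the eigenvalues of $\mathsf a+\theta\mathsf b$ have real part at least $c|\xi|^2$.
- **(A5)** Either (i) $\delta\le c_*\varepsilon^2$, with a small $c_*$ depending on the preceding data, or (ii) $S=1$, $0\le\hat K\le1$ and $\mathsf b\le\vartheta\mathsf a$ for some $0<\vartheta<\vartheta_*$. Here $\vartheta_*=3.59\ldots$ solves $\vartheta_*=e^{1+1/\vartheta_*}$.

For one species and a Gaussian kernel, $r=2$ and (A4) is just the parabolicity of (1), namely $A+v\partial_zA\ge c\,\mathrm{Id}$. Write $v_n=v(t_n)$.

**Theorem 1.** *Assume (A1)–(A5) and fix $q\ge3$. There is $C$ such that, if $N\ge C$, $\varepsilon+\delta\le1/C$ and $N\varepsilon^d\ge C\log^3N$, then*

$$\max_n\mathbb E\|u_n-v_n\|_2^2\le C(\varepsilon^{2r}+\nu+\delta^2),\tag{3}$$

*and, with probability at least $1-CN^{-q}$,*

$$\max_n\|u_n-v_n\|_\infty\le C\big(\varepsilon^r+\sqrt{\nu\log N}+\delta\big).\tag{4}$$

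*Let $Y^{\alpha,i}$ be the independent solutions of $dY=g^\alpha(t,Y,v(t,Y))dt+\Phi^\alpha(t,Y,v(t,Y))dW^{\alpha,i}$ with $Y_0=X_0^{\alpha,i}$. Then*

$$\mathbb E\max_n|X_n^{\alpha,i}-Y^{\alpha,i}_{t_n}|^2\le C(\varepsilon^{2r}+\nu+\delta).\tag{5}$$

With $\varepsilon=N^{-1/(2r+d)}$ and $\delta\le c_*\varepsilon^r$, the error (3) is $O(N^{-2r/(2r+d)})$. This is the rate that the same kernel achieves on independent samples. Letting $\delta\to0$ gives the same bounds for the continuous-time particle system.

*Sharpness.* At $n=0$, $u_n$ is the usual kernel estimator. Hence $\varepsilon^{2r}+\nu$ cannot be improved when $K$ has exact order $r$. For $n\ge1$, conditioning on the previous step and using Plancherel's identity gives

$$\mathbb E\|u_n-v_n\|_2^2\ge\frac cN\int\hat K(\varepsilon\xi)^2\big(1-e^{-c\delta|\xi|^2}\big)d\xi\ge c\,\nu\min(1,\delta/\varepsilon^2).$$

*SKT systems.* Let $A^\alpha=(d_\alpha+\sum_\beta a_{\alpha\beta}z_\beta)\mathrm{Id}$ with $d_\alpha>0$ and $a_{\alpha\beta}\ge0$, and suppose $v\ge0$ and $|\hat K|\le1$. Conjugating by $\operatorname{diag}(v)$, and using continuity where some $v^\alpha$ vanishes, shows that $(\mathsf a+\theta\mathsf b)/|\xi|^2$ has the spectrum of

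$$\operatorname{diag}\Big(d_\alpha+\sum_\beta a_{\alpha\beta}v^\beta\Big)+\theta\,(a_{\alpha\beta}v^\beta)_{\alpha,\beta}.$$

Gershgorin's theorem gives (A4). So Theorem 1 applies to every smooth nonnegative solution, for any number of species, without smallness or detailed balance. The coefficients are cut off outside a neighbourhood of the range of $v$. By (4), the cutoff is inactive with high probability.

### 1.3 Degenerate equations

Now let $S=1$, $\Phi=\sqrt{2a(x,z)}\,\mathrm{Id}$, $g=g(x,z)$ and $\Lambda=\Lambda(x,z)$, for $z\ge0$.

- **(B1)** $K\ge0$ and $\hat K\ge0$.
- **(B2)** $a\ge0$ is bounded, nondecreasing in $z$, and Lipschitz in $x$ uniformly in $z$. Also $\inf_xa(x,z_0)>0$ for some $z_0$.
- **(B3)** One of the following holds.
  - **(a)** $g=0$, $\Lambda=0$, and $v_0$ has a finite second moment.
  - **(b)** $(a,g,\Lambda)$ is bounded, continuous, Lipschitz in $x$ uniformly in $z$, and independent of $x$ at $z=0$. For some $L>0$, the function $\ell=(a,g,\Lambda)-(a,g,\Lambda)|_{z=0}$ satisfies

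$$z\,|\ell(x,z)-\ell(x,z')|^2\le L(z-z')\big(a(x,z)-a(x,z')\big),\qquad z,z'\ge0.\tag{6}$$

A *bounded energy solution* is a function $v\in L^\infty(0,T;L^1)\cap C([0,T];H^{-1})$ with $0\le v\le M$, starting from a probability density, such that

$$\partial_tv=\Delta b-\operatorname{div}(g(x,v)v)+\Lambda(x,v)v,\qquad b=\bar av\in L^2(0,T;H^1).$$

Here $\bar a(t,x)\in[a(x,v-),a(x,v+)]$ is measurable, and $a(x,0-):=a(x,0)$. This is the usual solution class (see [V]), and we take such a solution as given. Put

$$\omega(\kappa)=\inf\{a(x,z+\kappa)-a(x,z+):x\in\mathbb R^d,\ 0\le z\le M\}.$$

**Theorem 2.** *Assume (B1)–(B3), let $v$ be a bounded energy solution, and set*

$$\eta=\varepsilon+\frac1{N\varepsilon^d}+\frac\delta{\varepsilon^2}.$$

*There is $C$ such that, whenever $\eta\le1/C$,*

$$\max_n\mathbb E\|u_n-v(t_n)\|_{H^{-1}}^2\le C\eta,\tag{7}$$

$$\mathbb E\int_0^T\|u_{\lfloor t/\delta\rfloor}-v(t)\|_2^2\,dt\le C\inf_{\kappa>0}\Big(\kappa+\frac{\sqrt\eta}{\omega(\kappa)}\Big).\tag{8}$$

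*Examples.* Write $\tilde z=\min(z,M+1)$. This truncation does not change the equation solved by $v$.

1. The choice $a=\tilde z^{m-1}$ gives $\partial_tv=\Delta v^m$, for every $m>1$ and with free boundaries allowed. Here $\omega(\kappa)\ge c\kappa^{\max(m-1,1)}$ for $\kappa\le1$, so the right side of (8) is $O(\eta^{1/(2\max(m,2))})$.
2. For this $a$, condition (6) holds if $g$ and $\Lambda$ are Lipschitz functions of $\tilde z^{p}$ with $p\ge(m-1)/2$. Indeed, $z^p-z'^p\asymp z^{p-1}(z-z')$ for $z'<z$, and the case $z>M+1$ follows because $(z-z')/z$ increases with $z$. This includes the tumour model $\partial_tv=\Delta v^2+v(1-v)$ of [LOR].
3. Case (a) requires no continuity in $z$. Thus (7) covers $a=\mathbf 1_{z>z_c}$, the self-organized criticality model of [BCR].

*The condition $N\varepsilon^d\to\infty$ is necessary.* If $N\varepsilon^d\le C_0$, then $u_n(X_n^i)\ge z_1:=K(0)/C_0$. In Example 1, take a compactly supported $v_0$ with $M=\|v_0\|_\infty<z_1$. The second moment of a particle grows at rate at least $2d\,a(z_1)$, and that of $v$ at rate at most $2d\,a(M)<2d\,a(z_1)$. Fourth moments stay bounded, so convergence fails.

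We do not claim that the exponents in Theorem 2, or the factor $\log^3N$ in Theorem 1, are optimal.

### 1.4 Method and notation

Coupling trajectories directly costs the exponential of a negative power of $\varepsilon$. We work with the empirical measure instead.

For Theorem 1 we combine Levi's freezing of coefficients with Strang's principle [St] that consistency and linearized stability suffice near a smooth solution. We freeze the whole linearized scheme, including its nonlocal second-order term, and use a norm adapted to the scale $\varepsilon$.

For Theorem 2 we use a modulated energy, in the spirit of [O, Se], based on the classical $H^{-1}$ monotonicity of the porous medium operator. A related estimate for lattice models appears in [BMM]. The new point is Lemma 6: this monotonicity survives, up to an error of order $\varepsilon$, for the nonlocal flux of an arbitrary positive measure.

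Constants $c,C>0$ never depend on $N,\varepsilon,\delta$. We write $\mathbb E_n$ for conditional expectation given the past at time $t_n$. Let

$$\Gamma_\tau(y)=\sqrt\tau\,(\sqrt\tau+|y|)^{-d-1}.$$

Its integral does not depend on $\tau$. For a fixed probability density $\pi$ and $\tau\ge\varepsilon^2$,

$$\Gamma_\tau(y+e)\le(1+|e|/\sqrt\tau)^{d+1}\Gamma_\tau(y),\qquad\Gamma_\tau\le C_\pi\,\Gamma_\tau*\pi_\varepsilon.\tag{9}$$

The second inequality follows from the first. Since $\Lambda$ is bounded, all weights lie in $[c,C]$.

## 2. Proof of Theorem 1

### 2.1 The norm and the stopping index

Let $l=d+2$ and $\hat J(\xi)=(1+|\xi|^2)^{-l}$. The Bessel kernel $J$ is a bounded Lipschitz probability density. Set

$$w_n=\mu_n-v_n,\qquad H_n=|J_\varepsilon*w_n|,\qquad\bar v_n=K_\varepsilon*v_n,\qquad h_n=u_n-\bar v_n.$$

By (A2) and (A3), $\|\bar v_n-v_n\|_{H^j}\le C_j\varepsilon^r$ for all $j$.

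Write $f=O_\varepsilon(F)$ if $\varepsilon^i|\nabla^if|\le CF$ pointwise for $0\le i\le2l$. Since $(1-\varepsilon^2\Delta)^l$ inverts convolution with $J_\varepsilon$,

$$f=O_\varepsilon(F)\ \Longrightarrow\ |\langle f,w_n\rangle|\le C\int FH_n,\qquad\quad h_n=O_\varepsilon(\Gamma_{\varepsilon^2}*H_n).\tag{10}$$

For a small constant $c_1$ chosen below, put

$$\chi=\frac{c_1}{\log(1/(\varepsilon+\delta))}\le1,\qquad n_*=\inf\{n:\|H_n\|_\infty>\chi\}.$$

Until $c_1$ is chosen, constants do not depend on it. Each $\mu_n^\alpha$ is a positive measure, so (9) with $\pi=J$ gives

$$\big\|\Gamma_\tau*|\mu_n|\big\|_{L^1\cap L^\infty}\le C\qquad(n<n_*,\ \tau\ge\varepsilon^2).\tag{11}$$

### 2.2 The frozen scheme

Fix a time index $m$, a point $x$ and a species $\alpha_0$. Evaluate $\mathsf a,\mathsf b$ at $(t_m,x)$, and write $A_0^\alpha,B_0^{\alpha\beta}$ for the corresponding coefficients. The linearized scheme with these constant coefficients has the amplification matrix

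$$R(\xi)=e^{-\delta\mathsf a(\xi)}\big(\mathrm{Id}-\delta\hat K(\varepsilon\xi)\mathsf b(\xi)\big).$$

All estimates below are uniform in $m,x,\alpha_0$.

**Lemma 3.** *For all $k\ge0$, $|R(\xi)^k|\le Ce^{-ck\delta|\xi|^2}$.*

*Proof.* This is immediate when $\delta|\xi|^2$ exceeds a large constant. So it suffices to prove $|R|_*\le1-c\min(\delta|\xi|^2,1)$ in an operator norm uniformly equivalent to the Euclidean one.

In case (A5)(i), put $\theta=\hat K(\varepsilon\xi)$ and $\mathsf M=\mathsf a+\theta\mathsf b$. The matrices $\mathsf M/|\xi|^2$ lie in a compact set with spectra in $\{\operatorname{Re}\ge c\}$. Hence the Lyapunov norm $|y|_*^2=|\xi|^2\int_0^\infty|e^{-t\mathsf M}y|^2dt$ is uniformly equivalent to $|y|^2$, and $|e^{-t\mathsf M}|_*\le e^{-ct|\xi|^2}$. By Duhamel's formula,

$$R-e^{-\delta\mathsf M}=\theta\int_0^\delta\big(e^{-(\delta-t)\mathsf a}\,\mathsf b\,e^{-t\mathsf M}-e^{-\delta\mathsf a}\mathsf b\big)dt.$$

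The norm of this matrix is at most $C|\theta|\delta^2|\xi|^4\le C(\delta/\varepsilon^2)\min(\delta|\xi|^2,1)$. Take $c_*$ small.

In case (A5)(ii), $R=e^{-y}(1-\vartheta'y)$ with $y=\delta\mathsf a$ and $-1+c\le\vartheta'\le\vartheta$. Thus $R\le e^{-cy}$. Moreover, $R\ge0$ for $y\le1/\vartheta$, and always $R\ge-\vartheta e^{-1-1/\vartheta}>-1$. ∎

Let $\mathcal R$ be the Fourier multiplier with symbol $R$. Define deterministic $\mathbb R^S$-valued test functions by

$$\langle\varphi_k,w\rangle=(J_\varepsilon*\mathcal R^kw)^{\alpha_0}(x),\qquad0\le k\le m.$$

For a constant triple $\mathbf c=(A,g,\Lambda)$, let $\mathcal L_{\mathbf c}=A:\nabla^2+g\cdot\nabla+\Lambda$. Fix a compact convex set $\mathcal C$ of uniformly elliptic triples that contains all values $(A,g,\Lambda)$ of the coefficients, together with the triples $(A,0,0)$. Put

$$s=k\delta,\qquad\tau=\tau_k=s+\varepsilon^2,\qquad\varrho(y)=\sqrt s+|y-x|.$$

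For $k\ge1$ and $\mathbf c\in\mathcal C$, put

$$\Psi^\alpha(y;\mathbf c)=(e^{\delta\mathcal L_{\mathbf c}}\varphi_{k-1}^\alpha)(y).$$

Derivatives $\nabla$ of $\Psi$ are taken at fixed $\mathbf c$.

**Lemma 4.** *Uniformly in $k\ge1$ and $\mathbf c\in\mathcal C$,*

$$|\nabla^j\varphi_k|+|\nabla^j\Psi|\le C\tau^{-j/2}\Gamma_\tau(y-x),\qquad0\le j\le2,\tag{12}$$

$$\varepsilon^i|\nabla^{i+j}\Psi|\le C_j\,\varrho^{-d-j},\qquad0\le i\le2l,\ j\ge1.\tag{13}$$

*The bound on $\varphi_k$ also holds for $k=0$. If $\mathbf c:\mathbb R^d\to\mathcal C$ is $O_\varepsilon(1)$, then*

$$(\nabla^j\Psi)(y;\mathbf c(y))=O_\varepsilon(\varrho^{-d-j})\quad(j\ge1),\qquad\Psi(y;\mathbf c(y))=O_\varepsilon\big(\varrho^{-d-1}+\Gamma_\tau(y-x)\big).\tag{14}$$

*Proof.* Put $[\xi]=|\xi|+\tau^{-1/2}$. Since $\tau\ge\varepsilon^2$, we have $|\partial_\xi^\gamma\hat K(\varepsilon\xi)|\le C[\xi]^{-|\gamma|}$. For $k\ge1$ we also have $\delta[\xi]^2\le2+2\delta|\xi|^2$. Therefore

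$$|\partial^\gamma R|+|\partial^\gamma e^{-\delta\xi\cdot A\xi}|\le C_\gamma\,\delta[\xi]^{2-|\gamma|}e^{-c\delta|\xi|^2},\qquad|\gamma|\ge1.$$

Apply Leibniz's rule to $R^k$ or to $e^{-\delta\xi\cdot A\xi}R^{k-1}$. There are $O(k^j)$ terms with exactly $j$ differentiated factors. Bound the at most $j+1$ intervening powers of $R$ by Lemma 3, and use $k\delta[\xi]^2\le2+2s|\xi|^2$. It follows that the symbol $\mathsf m$ of $\varphi_k(x+\cdot)$, or of $\Psi(x+\cdot\,;(A,0,0))$, satisfies

$$|\partial^\gamma\mathsf m|\le C_\gamma[\xi]^{-|\gamma|}(1+\varepsilon^2|\xi|^2)^{-l}e^{-cs|\xi|^2}.$$

This is also true for $\varphi_0$. The product of the last two factors is at most $C(1+\tau|\xi|^2)^{-l}$. Fourier inversion, with either $0$ or $d+1$ integrations by parts, gives (12).

The symbol $\mathsf m'$ of $\varepsilon^i\nabla^{i+j}\Psi$ satisfies $|\partial^\gamma\mathsf m'|\le C|\xi|^{j-|\gamma|}e^{-cs|\xi|^2}$. Direct integration bounds its inverse transform by $Cs^{-(d+j)/2}$. Alternatively, split the integral smoothly at $|\xi|=|y-x|^{-1}$ and integrate by parts $d+j+1$ times in the outer part. This gives the bound $C|y-x|^{-d-j}$, and (13) follows.

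Nonzero $g$ and $\Lambda$ add only a bounded factor and a translation by $O(\delta)$. These do not affect (12) or (13).

Finally, a derivative in $\mathbf c$ in the direction $\mathbf c'$ acts on $\Psi$ as $\delta\mathcal L_{\mathbf c'}$. By the chain rule, $\varepsilon^i\nabla_y^i$ of the composition in (14) is a sum, with bounded coefficients, of terms $\varepsilon^{i'}\delta^n\nabla^{i'+j+j'}\Psi$ with $i'\le i$ and $j'\le2n$. If $j+j'\ge1$, use (13) and $\delta\le\min(1,\varrho^2)$. If $j=j'=0<i'$, use (13) with indices $(i'-1,1)$. The remaining terms are covered by (12). ∎

### 2.3 One step of the scheme

Let $n=m-k$ with $k\ge1$. Write $\mathbf c^\alpha(t,y,z)$ for the coefficient triple of species $\alpha$, and $\mathbf c_0^\alpha=(A_0^\alpha,0,0)$. For a function $z$, put

$$\Psi[z]^\alpha(y)=\Psi^\alpha\big(y;\mathbf c^\alpha(t_n,y,z(y))\big),\qquad\Psi_0^\alpha=\Psi^\alpha(\cdot\,;\mathbf c_0^\alpha).$$

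By the definitions of the scheme and of $\mathcal R$,

$$\begin{aligned}\mathbb E_n\langle\varphi_{k-1},\mu_{n+1}\rangle&=\langle\Psi[u_n],\mu_n\rangle,\\ \langle\varphi_k,w_n\rangle&=\langle\Psi_0,w_n\rangle+\delta\sum_{\alpha,\beta}\int h_n^\beta\,B_0^{\alpha\beta}:\nabla^2\Psi_0^\alpha.\end{aligned}\tag{15}$$

We also have the consistency estimate

$$\langle\varphi_{k-1},v_{n+1}\rangle=\langle\Psi[\bar v_n],v_n\rangle+\delta\langle\varphi_{k-1},e_n\rangle,\qquad\|e_n\|_{L^2\cap L^\infty}\le C(\varepsilon^r+\delta),\tag{16}$$

where $e_n$ does not depend on the test function. To prove it, fix a species and evaluate its coefficients at $(t_n,y,\bar v_n(y))$. Their derivatives in $y$ are bounded uniformly in $\varepsilon$. One Euler step maps $v_n$ to $F(\sqrt\delta,\cdot)$, where

$$F(\varsigma,x')=\int\Big[e^{\varsigma^2\Lambda(y)}\,\mathfrak g_{2A(y)}(\zeta-\varsigma g(y))\,v_n(y)\Big]_{y=x'-\varsigma\zeta}d\zeta$$

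and $\mathfrak g_\Sigma$ is the centred Gaussian density with covariance $\Sigma$. The function $F$ is even in $\varsigma$, and $\partial_\varsigma^4F$ is bounded in $L^2\cap L^\infty$ by Minkowski's inequality. Thus $F(\sqrt\delta)=v_n+\delta F_1+O(\delta^2)$. Pairing with test functions identifies $F_1$ as the right side of (1), with coefficients evaluated at $\bar v_n$. Hence $F_1=\partial_tv(t_n)+O(\varepsilon^r)$, and (16) follows from (A2).

Let $\Delta_n=\langle\varphi_{k-1},\mu_{n+1}\rangle-\mathbb E_n\langle\varphi_{k-1},\mu_{n+1}\rangle$. Combining (15) and (16),

$$\langle\varphi_{k-1},w_{n+1}\rangle-\langle\varphi_k,w_n\rangle=\Delta_n+\mathcal D_n-\delta\langle\varphi_{k-1},e_n\rangle,\tag{17}$$

where

$$\mathcal D_n=\langle\Psi[u_n]-\Psi_0,w_n\rangle+\Big\{\langle\Psi[u_n]-\Psi[\bar v_n],v_n\rangle-\delta\sum_{\alpha,\beta}\int h_n^\beta B_0^{\alpha\beta}:\nabla^2\Psi_0^\alpha\Big\}.$$

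We now regard $\mathcal D_n$ as a function of the freezing point $x$.

**Lemma 5.** *For $n<n_*$, uniformly in $2\le p\le\infty$,*

$$\|\mathcal D_n\|_p\le C\delta\Big(s^{-1/2}+\frac{\varepsilon+\chi}s\Big)\|H_n\|_p,\qquad\|\mathcal D_n\|_p\le C\delta\varepsilon^{-2}.\tag{18}$$

*Proof.* Put

$$\Theta=\varrho^{-d-1}+(\varepsilon+\chi)\varrho^{-d-2}+\Gamma_\tau(y-x).$$

This is a function of $y-x$ with integral at most $C(s^{-1/2}+(\varepsilon+\chi)/s)$.

By (10), $h_n=O_\varepsilon(\chi)$. For $\theta\in[0,1]$, let $\mathbf c(y)=\mathbf c^\alpha(t_n,y,\bar v_n+\theta h_n)$. Then $\mathbf c=O_\varepsilon(1)$, and its diffusion matrix satisfies $A(y)-A_0^\alpha=O_\varepsilon(\varrho+\varepsilon+\chi)$. We use the identity

$$\Psi(y;\mathbf c)-\Psi(y;\mathbf c_0)=\delta\int_0^1(\mathcal L_{\mathbf c-\mathbf c_0}\Psi)\big(y;\mathbf c_0+\theta'(\mathbf c-\mathbf c_0)\big)d\theta'.\tag{19}$$

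With (14), it gives $\Psi[u_n]-\Psi_0=O_\varepsilon(\delta\Theta)$. By (10), the first term of $\mathcal D_n$ is at most $C\delta\int\Theta H_n$ in absolute value.

The term in braces equals

$$\delta\sum_{\alpha,\beta}\int_0^1\!\!\int h_n^\beta\Big[v_n^\alpha\,(\mathcal L_{\partial_{z_\beta}\mathbf c}\Psi^\alpha)(y;\mathbf c(y))-B_0^{\alpha\beta}:\nabla^2\Psi_0^\alpha\Big]dy\,d\theta.$$

The square bracket is $O(\Theta)$, for three reasons.

- Its first- and zeroth-order terms are $O(\varrho^{-d-1}+\Gamma_\tau)$.
- We have $|v_n^\alpha\partial_{z_\beta}A^\alpha-B_0^{\alpha\beta}|\le C(\varrho+\varepsilon+\chi)$ and $|\nabla^2\Psi|\le C\varrho^{-d-2}$.
- Identity (19) applied to $\nabla^2\Psi$, together with (13) and $\delta\le\min(\varrho,\varrho^2)$, gives $|(\nabla^2\Psi)(y;\mathbf c(y))-\nabla^2\Psi_0|\le C\Theta$.

Thus $|\mathcal D_n|\le C\delta\,\Theta*(H_n+|h_n|)$. Young's inequality and (10) give the first bound.

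Using only (12) in (19) gives $|\mathcal D_n|\le C\delta\varepsilon^{-2}\Gamma_\tau*(|\mu_n|+|v_n|+|h_n|)$. The second bound follows from (11) and $|h_n|\le C\Gamma_{\varepsilon^2}*(|\mu_n|+|v_n|)$. ∎

### 2.4 The noise

Let

$$Z_m(x)=\langle\varphi_m,w_0\rangle+\sum_{n<m}\mathbf 1_{n<n_*}\Delta_n.$$

Reveal the initial positions, and then the increments at each step, one particle at a time. This writes $Z_m(x)$ as a martingale whose differences satisfy $|d_j|\le C\nu$, by (12).

For $k\ge2$, the Gaussian Poincaré inequality, (12) and (9) give

$$\operatorname{Var}_n\varphi_{k-1}^\alpha(X_{n+1}^{\alpha,i})\le C\delta\,\tau_k^{-1-d/2}\,\Gamma_{\tau_k}(X_n^{\alpha,i}-x).$$

For $k=1$ we have $0\le\varphi_0^\alpha\le C\varepsilon^{-d}$. The bound (12) for $\Psi$ then shows that this variance is at most $C\varepsilon^{-d}\Gamma_{\tau_1}(X_n^{\alpha,i}-x)$. The initial term has variance at most $C\nu\,\Gamma_{\tau_m}*|v_0|(x)$.

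Since $\sum_{k\ge1}\delta\tau_k^{-1-d/2}\le C\varepsilon^{-d}$, estimate (11) shows that the predictable quadratic variation $V(x)$ satisfies

$$\|V\|_{L^1\cap L^\infty}\le C\nu\quad\text{almost surely.}$$

We use the Burkholder–Rosenthal inequality in the form [P, Theorem 4.1]. For a real martingale starting at zero and $p\ge2$,

$$\|Z\|_{L^p(\Omega)}\le C\big(\sqrt p\,\|V^{1/2}\|_{L^p(\Omega)}+p\,\|\max_j|d_j|\|_{L^p(\Omega)}\big),$$

with a universal $C$. Here $\mathbb E\max_j|d_j|^p\le(C\nu)^{p-2}\mathbb EV$. Integrating in $x$ yields

$$\|Z_m\|_{L^p(\Omega\times\mathbb R^d)}\le C\big(\sqrt{p\nu}+p\nu^{1-1/p}\big)\le C\sqrt{p\nu}\tag{20}$$

for $p=2$ and for $p=p_N:=(3d+8+q)\log N$. In the second case we used $\nu\ge1/N$ and $p_N\nu\le1$.

### 2.5 Closing the estimate

For either value of $p$, put $y_m=\|\mathbf 1_{m\le n_*}H_m\|_{L^p(\Omega\times\mathbb R^d)}$, which is finite. Summing (17) gives, on $\{m\le n_*\}$,

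$$(J_\varepsilon*w_m)^{\alpha_0}(x)=Z_m(x)+\sum_{n<m}\big(\mathcal D_n-\delta\langle\varphi_{m-n-1},e_n\rangle\big).$$

Use the second bound in (18) when $k\delta\le\varepsilon^{r+2}$, and the first otherwise. With (12), (16) and (20),

$$y_m\le C(\varepsilon^r+\delta+\sqrt{p\nu})+C\sum_{k=1}^m\Big(\frac\delta{\sqrt{k\delta}}+\frac{\varepsilon+\chi}k\mathbf 1_{k\delta>\varepsilon^{r+2}}\Big)y_{m-k}.$$

The sum of $1/k$ over $\varepsilon^{r+2}<k\delta\le T$ is at most $C\log(1/(\varepsilon+\delta))$. So, for $c_1$ and $\varepsilon+\delta$ small, the second part of the kernel has total mass at most $1/4$, including the constant $C$. The same holds for the first part after multiplication by $e^{-\lambda k\delta}$, for a large fixed $\lambda$. Taking the maximum of $e^{-\lambda t_m}y_m$ gives

$$\max_my_m\le C(\varepsilon^r+\delta+\sqrt{p\nu}).\tag{21}$$

**Proof of (4).** Take $p=p_N$ and write (21) as $y_m\le C_1\mathcal E$, where

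$$\mathcal E=\varepsilon^r+\delta+\sqrt{\nu\log N}\ge N^{-1/2}.$$

The function $H_m$ has Lipschitz constant at most $C\varepsilon^{-d-1}\le CN^2$. If $\|H_m\|_\infty>2eC_1\mathcal E$, then $H_m\ge eC_1\mathcal E$ on a ball of radius $cN^{-3}$. By Markov's inequality,

$$\mathbb P\big(m\le n_*,\ \|H_m\|_\infty>2eC_1\mathcal E\big)\le CN^{3d}e^{-p_N}=CN^{-8-q}.$$

Select $O(N^8)$ indices so that every $n$ has a selected $m\le n$ with $t_n-t_m\le N^{-8}$. The coefficients are bounded. By the exponential martingale inequality, outside an event of probability $CN^9e^{-cN^2}$, no particle moves more than $N^{-3}$ between any such pair of times. In that case $\|H_n-H_m\|_\infty\le C/N$.

Hence, with probability at least $1-CN^{-q}$,

$$\|H_n\|_\infty\le C_2\mathcal E\quad\text{for all }n\le\min(n_*,T/\delta).$$

Since $\log(1/(\varepsilon+\delta))\le\log N$, the hypotheses of the theorem ensure $C_2\mathcal E\le\chi$. On this event, therefore, $n_*=\infty$. Now (4) follows from (10).

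**Proof of (3).** We always have $\|H_m\|_2^2\le C\varepsilon^{-d}\le CN$. With $p=2$, we get $\mathbb E\|H_m\|_2^2\le y_m^2+CN^{1-q}$. Apply (21), (10) and the bound on $\bar v_m-v_m$.

**Proof of (5).** The equation for $Y$ has bounded coefficients that are Lipschitz in $(t,x)$. The inequalities of Doob and Gronwall give

$$\mathbb E\max_n|X_n^{\alpha,i}-Y_{t_n}^{\alpha,i}|^2\le C\Big(\delta+\varepsilon^{2r}+\max_n\mathbb E|h_n(X_n^{\alpha,i})|^2\Big).$$

By exchangeability and the lower bound on the weights, the last expectation is at most $C\,\mathbb E\int|h_n|^2d|\mu_n|$. For $n<n_*$, estimates (10) and (11) bound this integral by $C\|H_n\|_2^2$. The complementary event contributes at most $CN^{2-q}\le C\nu$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

In this section $Kf$ means $K_\varepsilon*f$. For finite measures, possibly vector-valued, put $|F|_K^2=\langle F,KF\rangle$. This is a squared seminorm because $\hat K\ge0$. Because $K\ge0$, symmetrization gives, for a positive measure $\mu$,

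$$|f\mu|_K^2\le\int|f|^2\,K\mu\,d\mu.\tag{22}$$

Since $K(0)>0$, the uniform density $\pi$ on a small ball satisfies $\pi*\pi\le CK$. By (9),

$$\|\Gamma_{\varepsilon^2}*\mu\|_2\le C\|\pi_\varepsilon*\mu\|_2\le C|\mu|_K.\tag{23}$$

### 3.1 Monotonicity of the nonlocal flux

Fix a time at which $b\in H^1$. Let $\mu$ be any positive measure of mass at most $e^{T\|\Lambda\|_\infty}$, and put

$$u=K\mu,\qquad I=\int u\,d\mu=|\mu|_K^2,\qquad F_a=a(\cdot,u)\mu-b.$$

For $f=g,\Lambda,\ell$, put $\bar f=f(\cdot,v)$ and $F_f=f(\cdot,u)\mu-\bar fv$. In case (a), set $F_\ell=0$. Define

$$Q=\langle K(\mu-v),F_a\rangle,$$

$$D=\iint K_\varepsilon(x-y)\big(u(x)-v(y)\big)\big(a(y,u(x))-\bar a(y)\big)\,dy\,\mu(dx).$$

The integrand of $D$ is nonnegative, by the monotonicity of $a$.

**Lemma 6.** *We have*

$$Q\ge cI-C,\tag{24}$$

$$Q\ge c\big(D+|F_\ell|_K^2\big)-C\varepsilon\big(1+I+\|\nabla b\|_2^2\big).\tag{25}$$

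*Proof.* Expanding,

$$Q=\int(u-Kv)\,a(\cdot,u)\,d\mu-\int Kb\,d\mu+\langle Kv,b\rangle.$$

Since $a,v,b$ are bounded, $Q\ge\int u\,a(\cdot,u)\,d\mu-C$. By (B2), $za(x,z)\ge c(z-z_0)$. This gives (24).

Replacing $a(y,u(x))$ by $a(x,u(x))$ changes $D$ by at most $C\varepsilon(1+I)$. Expanding the resulting product and comparing with $Q$ gives

$$Q\ge D+\int(K\bar a)\,u\,d\mu-2\int Kb\,d\mu+\int\bar a\,(Kv)\,v-C\varepsilon(1+I).$$

Let $\sigma$ be a measurable vector field with $|\sigma|^2=\bar a$, to be chosen below. Then $K\bar a\ge|K\sigma|^2$. Apply (22) to the two positive integrals and complete the square:

$$Q\ge D+|(K\sigma)\mu-\sigma v|_K^2-2\int\big(Kb-K\sigma\cdot K(\sigma v)\big)d\mu-C\varepsilon(1+I).\tag{26}$$

Use unprimed letters for values at $y$ and primed letters for values at $y'$. Since $b=\sigma\cdot\sigma v$, the remaining integrand is a covariance:

$$2\big(Kb-K\sigma\cdot K(\sigma v)\big)(x)=\iint K_\varepsilon(x-y)K_\varepsilon(x-y')\,P(y,y')\,dy\,dy',$$

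where

$$P=(\sigma-\sigma')\cdot(v\sigma-v'\sigma')=\tfrac12(v+v')|\sigma-\sigma'|^2+\tfrac12(v-v')(\bar a-\bar a').$$

*Choice of $\sigma$.* In case (a), take $\sigma=\sqrt{\bar a}$. In case (b), condition (6) implies

$$|\ell(y,z)-\ell(y,z')|^2\le L|a(y,z)-a(y,z')|,\qquad|\ell|^2\le La,$$

and we take

$$\sigma=\Big(\frac{\bar\ell}{\sqrt{2L}},\ \sqrt{\bar a-\frac{|\bar\ell|^2}{2L}}\Big).$$

The map $(p_1,p_2)\mapsto\sqrt{p_1^2-|p_2|^2}$ is Lipschitz on the convex cone $|p_2|\le p_1/\sqrt2$. So in both cases

$$|\sigma-\sigma'|^2\le C\big(|\bar a-\bar a'|+|y-y'|\big).$$

*The covariance is small.* If $v>v'$, then (B2) gives

$$\bar a\ge\bar a'-C|y-y'|.\tag{27}$$

Since $b-b'=v(\bar a-\bar a')+(v-v')\bar a'$, it follows that

$$\max(v,v')\,|\bar a-\bar a'|\le|b-b'|+C|y-y'|.$$

This inequality is symmetric, and it is trivial if $v=v'$. Hence $P\le C(|b-b'|+|y-y'|)$.

Write $y'=y+e$. The decay of $K$ gives

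$$K_\varepsilon(x-y)K_\varepsilon(x-y-e)\le C\,\Gamma_{\varepsilon^2}(x-y)\,\varepsilon^{-d}(1+|e|/\varepsilon)^{-d-2}.$$

Also $\|b(\cdot+e)-b\|_2\le|e|\,\|\nabla b\|_2$. By Cauchy–Schwarz and (23), the covariance integral in (26) is at most $C\varepsilon(1+\sqrt I\,\|\nabla b\|_2)$. Thus

$$Q\ge D+|(K\sigma)\mu-\sigma v|_K^2-C\varepsilon(1+I+\|\nabla b\|_2^2).$$

This proves (25) in case (a).

In case (b), the first components of $\sigma$ give

$$|(K\bar\ell)\mu-\bar\ell v|_K^2\le2L\,|(K\sigma)\mu-\sigma v|_K^2.$$

By (22), Jensen's inequality and (6),

$$\begin{aligned}\big|(\ell(\cdot,u)-K\bar\ell)\mu\big|_K^2&\le\iint K_\varepsilon(x-y)\,u(x)\,|\ell(x,u(x))-\bar\ell(y)|^2dy\,\mu(dx)\\&\le2LD+C\varepsilon^2I.\end{aligned}$$

The two measures just estimated add up to $F_\ell$. This proves (25). ∎

### 3.2 Proof of (7)

Take $\lambda=\varepsilon$ in case (a) and $\lambda=1$ in case (b). Define

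$$U=(\lambda-\Delta)^{-1}K_\varepsilon,\qquad\|w\|_U^2=\langle w,U*w\rangle.$$

Then $\Delta U=\lambda U-K_\varepsilon$ and $0\le-\Delta U(0)\le K_\varepsilon(0)$.

On $[t_n,t_{n+1}]$, interpolate positions and weights using the coefficients $a_n^i,g_n^i,\Lambda_n^i$ of step $n$ and the Brownian paths. Call the resulting measure $\mu(t)$, and put

$$E(t)=\tfrac12\mathbb E\|\mu(t)-v(t)\|_U^2.$$

By independence,

$$E(0)=\frac{C}N\int\frac{\hat K(\varepsilon\xi)\,(1-|\hat v_0(\xi)|^2)}{\lambda+|\xi|^2}\,d\xi\le C\nu.$$

In case (a) we used $1-|\hat v_0|^2\le C|\xi|^2$. The equation for $v$ also gives $\int_0^T\|\partial_tv\|_U^2\,dt\le C$. Hence

$$\mathbb E\|\mu_n-v(t)\|_U^2\le4E(t_n)+C\delta,\qquad t\in[t_n,t_{n+1}].\tag{28}$$

**Step 1: Itô's formula.** The map $t\mapsto U*v(t)$ is absolutely continuous in every $H^j$, so Itô's formula applies. For almost every $t\in[t_n,t_{n+1}]$,

$$E'(t)=\mathbb E\mathcal B-\frac{\Delta U(0)}{N^2}\sum_i\mathbb E\big[G^i(t)^2a_n^i\big],$$

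where

$$\mathcal B=\langle\Delta U*w,\tilde F_a\rangle+\langle\nabla U*w,\tilde F_g\rangle+\langle U*w,\tilde F_\Lambda\rangle,$$

$$w=\mu(t)-v(t),\qquad\tilde F_f=\frac1N\sum_iG^i(t)f_n^i\boldsymbol\delta_{X^i(t)}-\bar f(t)v(t).$$

The last term in $E'$ compensates for the diagonal terms $i=j$, which do not diffuse. It is at most $C\nu$.

**Step 2: moving the particles back to time $t_n$.** Each kernel that occurs in $\mathcal B$ has the form $\mathcal V=k*K_\varepsilon$, where $k$ is a measure of total variation at most $C$ and $|k|$ is even. In case (a), only $\Delta U$ occurs and the total variation is at most 2. Therefore

$$|\mathcal V|+\varepsilon|\nabla\mathcal V|+\varepsilon^2|\nabla^2\mathcal V|\le C\,|k|*\Gamma_{\varepsilon^2}.$$

Since $\delta\le\varepsilon^2$, Itô's formula and (9) give

$$\big|\mathbb E_n\mathcal V(X^i(t)-X^j(t))-\mathcal V(X_n^i-X_n^j)\big|\le C\delta\varepsilon^{-2}\,(|k|*\Gamma_{\varepsilon^2})(X_n^i-X_n^j).$$

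The same bound holds with $X^j$ replaced by a fixed point. Moreover, $G^i(t)=G_n^i(1+O(\delta))$ is known at time $t_n$.

Replace the positions and weights in $\mathcal B$ by their values at $t_n$, leaving $v(t)$ unchanged. This changes $\mathbb E_n\mathcal B$ by at most

$$C\delta\varepsilon^{-2}\big\langle|k|*\Gamma_{\varepsilon^2}*(\mu_n+v),\,\mu_n+v\big\rangle\le C\delta\varepsilon^{-2}(1+I).$$

We used $\Gamma_{\varepsilon^2}\le C\Gamma_{\varepsilon^2}*\Gamma_{\varepsilon^2}$ and (23). From now on $w=\mu_n-v(t)$, and $I,Q,D,F_f$ refer to the pair $(\mu_n,v(t))$. We have shown that

$$E'(t)\le\mathbb E\big[-Q+\mathcal B_1+C\eta(1+I)\big],$$

where

$$\mathcal B_1=\lambda\langle U*w,F_a\rangle+\langle\nabla U*w,F_g\rangle+\langle U*w,F_\Lambda\rangle.$$

**Step 3: lower-order terms.** By Plancherel's identity,

$$\sqrt\lambda\,|\langle U*w,F\rangle|\le\|w\|_U|F|_K,\qquad|\langle\nabla U*w,F\rangle|\le\|w\|_U|F|_K.$$

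In case (a), using (22),

$$\mathcal B_1\le\|w\|_U^2+\lambda|F_a|_K^2\le\|w\|_U^2+C\varepsilon(1+I).$$

In case (b), $(F_a,F_g,F_\Lambda)=(a,g,\Lambda)|_{z=0}\,w+F_\ell$. The constant drift contributes nothing, because $\nabla U$ is odd. Hence

$$\mathcal B_1\le C\|w\|_U^2+\tfrac c4|F_\ell|_K^2,$$

with $c$ as in (25).

**Step 4: conclusion.** Write $Q=(1-\theta)Q+\theta Q$ with $\theta=C'\eta$. Apply (25) to the first part and (24) to the second. For $C'$ large, and then $\eta$ small enough that $\theta\le1/2$, all terms containing $I$ are absorbed. With (28),

$$E'(t)+c\,\mathbb ED\le CE(t_n)+C\eta\big(1+\|\nabla b(t)\|_2^2\big).$$

The discrete Gronwall lemma gives

$$\max_nE(t_n)+\mathbb E\int_0^TD\,dt\le C\eta.\tag{29}$$

Finally, $\hat K^2\le\hat K$ and $\lambda\le1$, so

$$\|u_n-v(t_n)\|_{H^{-1}}\le\|\mu_n-v(t_n)\|_U+C\varepsilon\|v(t_n)\|_2.$$

This proves (7).

### 3.3 Proof of (8)

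Fix $\kappa$ with $\omega=\omega(\kappa)>0$, and write $u=u_n$, $v=v(t)$. Since $\|u\|_2^2\le I$,

$$\|u-v\|_2^2\le\iint K_\varepsilon(x-y)\big(u(x)-v(y)\big)dy\,\mu_n(dx)+\langle v-u,v\rangle.$$

Where $u(x)-v(y)>\kappa$, we have $a(y,u(x))-\bar a(y)\ge\omega$. So the double integral is at most $C\kappa+D/\omega$.

Put $\phi=(v-\kappa)_+$. Since $u\ge0$,

$$\langle v-u,v\rangle\le\kappa\|v\|_1+\|u-v\|_{H^{-1}}\|\phi\|_{H^1}.$$

Where $v>\kappa$ we have $\bar a\ge\omega$, so $\omega\phi\le b$. If $v>\max(v',\kappa)$, then (27) gives

$$b-b'=\bar a(v-v')+v'(\bar a-\bar a')\ge\omega|\phi-\phi'|-Cv'|y-y'|.$$

Thus $\omega|\phi-\phi'|\le|b-b'|+C(v+v')|y-y'|$ for almost all $y,y'$. Taking difference quotients,

$$\omega\|\phi\|_{H^1}\le C(1+\|\nabla b\|_2).$$

Now integrate in time and take expectations. Use Cauchy–Schwarz, (7), (29) and $\|v(t)-v(t_n)\|_{H^{-1}}^2\le C\delta$. This gives (8) and completes the proof of Theorem 2. ∎

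**Remark 7 (continuous time, without truncation).** Omitting Step 2 proves Theorem 2, with $\eta=\varepsilon+\nu$, for any solution of the continuous-time particle system. In case (a), it also applies to the untruncated system

$$dX^i=\sqrt2\,\Big(\frac1N\sum_jK_\varepsilon(X^i-X^j)\Big)^{(m-1)/2}dW^i,\qquad m>1.$$

This system is well posed because the bracket lies in $[K_\varepsilon(0)/N,K_\varepsilon(0)]$. Estimate (25) is unchanged, and (24) becomes

$$Q\ge\int(u-M)u^{m-1}d\mu-C\ge c\int(u+u^{m-1})\,d\mu-C.$$

In Step 4 this also absorbs the Itô term $C\nu\int u^{m-1}d\mu$. In Step 3, choose $\lambda$ so small that $\lambda|F_a|_K^2\le\varepsilon$. All other bounds in case (a) are uniform in $\lambda\in(0,1]$.

## References

- **[BCR]** N. Belaribi, F. Cuvelier, F. Russo, *A probabilistic algorithm approximating solutions of a singular PDE of porous media type*, arXiv:1011.3107.
- **[BMM]** V. Bansaye, A. Moussa, F. Muñoz-Hernández, *Stability of a cross-diffusion system and approximation by repulsive random walks: a duality approach*, J. Eur. Math. Soc.
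- **[CDHJ]** L. Chen, E. S. Daus, A. Holzinger, A. Jüngel, *Rigorous derivation of population cross-diffusion systems from moderately interacting particle systems*, arXiv:2010.12389.
- **[CRT]** N. Cazacu, A. Richard, M. Tomašević, *Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates*, arXiv:2610.15852.
- **[H]** F. Huber, *Gaussian fluctuations of the moderately interacting Shigesada–Kawasaki–Teramoto particle system around the mollified mean-field limit*, arXiv:2611.08601.
- **[JM]** B. Jourdain, S. Méléard, *Propagation of chaos and fluctuations for a moderate model with smooth initial data*, Ann. Inst. H. Poincaré Probab. Statist. 34 (1998), 727–766.
- **[KP]** I. Kim, S. Park, *Convergence of particle systems to the porous medium equation in the full moderate interaction regime*, arXiv:2612.15945.
- **[LCZ]** Y. Li, L. Chen, Z. Zhang, *Convergence towards the population cross-diffusion system from stochastic many-particle system*, arXiv:2301.03306.
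- **[LOR]** A. Le Cavil, N. Oudjane, F. Russo, *Particle system algorithm and chaos propagation related to non-conservative McKean type stochastic differential equations*, arXiv:1608.00832.
- **[LOR2]** A. Le Cavil, N. Oudjane, F. Russo, *Forward Feynman-Kac type representation for semilinear nonconservative partial differential equations*, arXiv:1608.04871; see also arXiv:1709.04777.
- **[O]** K. Oelschläger, *A law of large numbers for moderately interacting diffusion processes*, Z. Wahrsch. Verw. Gebiete 69 (1985), 279–322; *Large systems of interacting particles and the porous medium equation*, J. Differential Equations 88 (1990), 294–346.
- **[P]** I. Pinelis, *Optimum bounds for the distributions of martingales in Banach spaces*, Ann. Probab. 22 (1994), 1679–1706.
- **[Se]** S. Serfaty, *Mean field limit for Coulomb-type flows*, Duke Math. J. 169 (2020), 2887–2935.
- **[St]** G. Strang, *Accurate partial difference methods II: non-linear problems*, Numer. Math. 6 (1964), 37–46.
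- **[V]** J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
- **[W]** Ł. Wodnicki, *Weak solutions to granular medium equations via stochastic particle approximations*, arXiv:2611.05256.
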